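\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{On the Algebraic Classification of Flexible\\ Kokotsakis Polyhedra with an Arbitrary Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Structures made of rigid panels and hinges can change shape only if their dimensions satisfy many hidden conditions. The basic local model is the Kokotsakis polyhedron: an $n$-gon surrounded by a belt of faces, with four faces at each vertex. Work on classifying the flexible ones has concentrated on $n\le 4$, and beyond that only special families are known. Here $n$ is arbitrary, the faces may be skew, and every type of vertex is allowed. The tangents of the dihedral half-angles generate a closed chain of quadratic field extensions. We prove that this chain can be undone by two classical identities, the addition theorem and Landen's transformation, with one exception: the configuration curve may cover a curve of genus at least two whose automorphism group contains a Klein four-group but no nontrivial normal $2$-subgroup. A real polyhedron shows that this exception is needed. For origami vertices without collinear creases we obtain a complete and explicit classification for every $n$, with no exception, and hence a criterion for the rigid foldability of crease patterns made of such vertices.
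\end{abstract}

{\small\textbf{\textit{Keywords:}} Field extension, flexible meshes, kinematic geometry, Kokotsakis polyhedron, Landen transformation, rigid origami.}

\section{Introduction}

Deployable roofs, folding metamaterials and origami devices are often surfaces of rigid panels joined along hinges. When four panels meet at each vertex, one dihedral angle determines its neighbors up to finitely many choices. Going around a panel then gives one equation too many, and the surface is usually rigid. To find the exceptions, one has to understand a single face together with the belt of faces around it.

This problem was posed by Kokotsakis \cite{Kok} in 1933 for a base with any number $n$ of sides. For $n=3$ it goes back to Bricard's octahedra \cite{Bri}. For $n=4$ and planar faces, the examples of Sauer and Graf \cite{SG} and of Stachel \cite{Sta} were followed by the complete classification of Izmestiev \cite{Izm}; see also \cite{EI,Nur}.

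Flexible examples with skew faces were found by Nawratil \cite{Naw} and by Aikyn et al.\ \cite{Aik}. Liu, Ouyang and Michels \cite{LOM} then sorted the non-singular skew meshes with $n=4$ into eleven classes, according to the degrees of certain field extensions. Liu \cite{Liu} treated meshes with reducible vertices.

Much less is known for larger $n$. There are the isogonal belts \cite{Kok,Naw}, and the elliptic parametrization of four-bar linkages \cite{Izm,Izm2} yields equimodular examples. In rigid origami, the known criteria concern flat-foldable vertices \cite{Tac,ELMH} or quadrilateral faces \cite{HG}. We know of no published classification for any $n\ge5$. The methods used for $n=4$ compare the resultants of two halves of the belt, and the degrees of such resultants grow exponentially with $n$.

In this paper we treat all $n$ at once. A list of families cannot be finite in this generality, so we look for the operations that generate them.

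\subsection{Main approach and contributions}

Let $x_i$ be the tangent of half the dihedral angle at the $i$-th edge of the base. A motion runs along an algebraic curve $C$, whose function field $L$ is generated by $x_1,\dots,x_n$. Following \cite{LOM}, we look at the fields $K_i$ generated by $x_i$ and at the composita $E_i=K_iK_{i+1}$. They form the closed \emph{extension diagram}
\begin{equation}\label{diagram}
K_1\subset E_1\supset K_2\subset E_2\supset\cdots\supset K_n\subset E_n\supset K_1,
\end{equation}
in which all degrees are at most $2$ and all genera are at most $1$. Two operations turn such a diagram into another one.
\begin{itemize}
\item \textbf{Addition} merges two consecutive vertices that have the same field $E$, so that their shifts on the curve of $E$ add up. It also cancels a step that is followed by its reverse.
\item \textbf{Landen's transformation} replaces the curve of a vertex by a $2$-isogenous curve, at the cost of one deltoid on each side.
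\end{itemize}
A diagram is \textbf{elementary} if these operations and their inverses reduce it to a single field. Precise definitions are in Section \ref{moves}. A finite group is \textbf{exceptional} if it contains a Klein four-group but has no nontrivial normal $2$-subgroup. A curve is \textbf{exceptional} if its genus is at least $2$ and its full automorphism group is exceptional.

\begin{theorem}[Main Theorem]\label{main}
Consider a motion of a Kokotsakis polyhedron in which no edge of the base is frozen. The number $n$ is arbitrary, and the faces may be skew. Then at least one of the following holds:
\begin{itemize}
\item[\textbf{(E)}] the extension diagram is elementary;
\item[\textbf{(X)}] the configuration curve $C$ covers an exceptional curve.
\end{itemize}
For a real motion, all fields and automorphisms in this statement may be taken over $\rr$. There is a real flexible polyhedron for which \textbf{(E)} fails.
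\end{theorem}

Conversely, the inverse operations always produce a closed diagram, and hence a flexible system of biquadratic equations. So, outside \textbf{(X)}, the two operations generate exactly the flexible systems. Alternative \textbf{(X)} is restrictive. An exceptional curve has nontrivial automorphisms of odd order and is not hyperelliptic, and $C$ covers only finitely many curves of genus at least $2$. We do not classify the motions in \textbf{(X)}.

For origami we remove the exception and make the answer explicit. Near the flat state, a developable vertex without collinear creases has two folding modes. Each is a function
$$
[P;m,m']:\quad x\longmapsto \frac{m+m'}{2}\,x+\frac{m-m'}{2}\sqrt{x^2-P},
$$
where $P,m,m'$ are given by the sector angles (Section \ref{dev}). These functions obey two composition rules:
\begin{align}
[mm'P;l,l']\circ[P;m,m']&=[P;lm,l'm'],\tag{R1}\\
[P';l,-l]\circ[P;m,-m]&=[P+P'/m^2;lm,-lm].\tag{R2}
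\end{align}

\begin{theorem}\label{main-dev}
A developable Kokotsakis polyhedron without collinear creases, with any number of vertices, folds rigidly from its flat state if and only if modes can be chosen so that their cyclic word reduces to the identity by (R1) and (R2).
\end{theorem}

Both proofs take three steps:
\begin{itemize}
\item contract the diagram through the large field $L$, which is always possible;
\item push the contraction down to smaller fields, using the finite automorphism group of each field that is too large;
\item read off the operations from the small fields that remain.
\end{itemize}
The second step follows the pattern of combinatorial Morse theory \cite{BB}. Its local input is the complex of $2$-subgroups of a finite group, due to Brown \cite{Bro} and Quillen \cite{Qui}. No resultant is computed.

\subsection{Organization of the paper}

Section \ref{setup} converts a polyhedron into an extension diagram and defines the two operations. Section \ref{descent} proves the descent theorem. We apply it to arbitrary polyhedra in Section \ref{general} and to developable ones in Section \ref{dev}. Section \ref{back} returns to geometry, with new families, the criterion for crease patterns, and a polyhedron that is not elementary. Technical proofs are collected in Appendix \ref{techpf}.

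\section{Basic setup}\label{setup}

\subsection{From $\rr^3$ to polynomials}

Let $V_1,\dots,V_n$ be the vertices of the base, with indices modulo $n$. Hinge $i$ is the edge $V_{i-1}V_i$. Four face angles meet at $V_i$: the angle $\lambda_i$ of the base, the angles $\gamma_i,\delta_i$ of the faces along hinges $i,i+1$, and the corner angle $\mu_i$. All of them lie in $(0,\pi)$. We use these angles themselves, whereas \cite{LOM} uses their supplements. Self-intersections are ignored.

Let $\alpha_i,\beta_i$ be the dihedral angles at hinges $i,i+1$. They are measured between the planes of the face angles at $V_i$, on the same side of the surface. Put $x_i=\tan(\alpha_i/2)$ and $y_i=\tan(\beta_i/2)$. Dropping the index, the vertex closes exactly when the Bricard equation \cite{Bri,Sta} holds:
\begin{equation}\label{bricard}
ax^2y^2+bx^2+cy^2+xy+e=0,
\end{equation}
where
\begin{align*}
a&=\frac{\cos(\lambda+\gamma+\delta)-\cos\mu}{4\sin\gamma\sin\delta},&
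b&=\frac{\cos(\lambda+\gamma-\delta)-\cos\mu}{4\sin\gamma\sin\delta},\\
c&=\frac{\cos(\lambda-\gamma+\delta)-\cos\mu}{4\sin\gamma\sin\delta},&
e&=\frac{\cos(\lambda-\gamma-\delta)-\cos\mu}{4\sin\gamma\sin\delta}.
\end{align*}
As noted in \cite{LOM}, the first three angles are recovered from
\begin{equation}\label{recover}
\begin{gathered}
b+c-a-e=\cos\lambda,\\
b-c-a+e=\sin\lambda\cot\gamma,\qquad c-b-a+e=\sin\lambda\cot\delta.
\end{gathered}
\end{equation}

The angles $\beta_i$ and $\alpha_{i+1}$ differ by a constant twist, which vanishes for planar faces. Thus $y_i$ is a fixed M\"obius function of $x_{i+1}$, and (\ref{bricard}) becomes an equation $\tilde g_i(x_i,x_{i+1})=0$.

\begin{definition}
Let $\kk$ be $\rr$ or $\cc$. A \textbf{chain} is a cyclic sequence of nonzero polynomials $\tilde g_i\in\kk[x_i,x_{i+1}]$ of degree at most $2$ in each variable. A \textbf{flexion} is an irreducible curve $C$ in their common zero set that has infinitely many $\kk$-points and on which no $x_i$ is constant.
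\end{definition}

A motion with no frozen hinge runs along a flexion. If a hinge is frozen, the moving hinges form open chains, which move without any closing condition. We leave this trivial case aside.

\subsection{From polynomials to extension diagrams}

Fix a flexion $C$, and put $L=\kk(C)$, $K_i=\kk(x_i)$ and $E_i=\kk(x_i,x_{i+1})$. From now on, a \emph{field} is a function field of one variable over $\kk$ that has a $\kk$-rational place and lies in a fixed algebraic closure of $L$. Automorphisms fix $\kk$, and $F^U$ denotes the fixed field of $U$. A field of genus $0$ is rational, and a field of genus $1$ is called elliptic.

An irreducible curve of bidegree at most $(2,2)$ has genus at most $1$. So each vertex belongs to one of four types. The table gives normal forms over $\cc$, up to M\"obius changes of the two variables.
\begin{center}
\begin{tabular}{|l|c|c|l|}
\hline
type & degrees of $E_i$ & genus & normal form\\
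\hline
linear & $1,1$ & $0$ & $y=x$\\
deltoid & $1,2$ or $2,1$ & $0$ & $y=x^2$ or $x=y^2$\\
conic & $2,2$ & $0$ & $x=\cos u,\ y=\cos(u-s/2)$, or a limit\\
elliptic & $2,2$ & $1$ & $x=\wp(u),\ y=\wp(u-s/2)$\\
\hline
\end{tabular}
\end{center}
In the last two cases, $K_i=E_i^\sigma$ and $K_{i+1}=E_i^\tau$ for two involutions $\sigma,\tau$. The \textbf{shift} of the vertex is $\tau\sigma$, which is the translation by $s$.

An involution of an elliptic field is of one of two kinds. A \emph{reflection} $u\mapsto s-u$ has a rational fixed field. A \emph{translation} by a point of order two has an elliptic fixed field, and it commutes with every reflection.

\begin{definition}
Let $\Gamma$ be the graph whose nodes are the fields of genus at most $1$, and whose edges are the quadratic extensions with rational smaller field. A \textbf{diagram} is a closed walk in $\Gamma$. The diagram of a flexion is (\ref{diagram}), with repetitions omitted.
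\end{definition}

Conversely, choosing a generator of every rational field in a diagram gives a chain with a flexion.

\subsection{Main problem (reformulated)}\label{moves}

\begin{definition}
The following changes of a diagram, and their inverses, are called \textbf{moves}.
\begin{itemize}
\item[\textbf{(A)}] Replace a backtrack $F,F',F$ by $F$.
\item[\textbf{(L)}] Let $E$ have genus at most $1$, and let $\sigma,\tau$ be involutions of $E$ with rational fixed fields. Let $t\ne\sigma,\tau$ be an involution that commutes with both, such that $E^t$ has the same genus as $E$. Replace $E^\sigma\subset E\supset E^\tau$ by
$$
E^\sigma\supset E^{\langle\sigma,t\rangle}\subset E^t\supset E^{\langle\tau,t\rangle}\subset E^\tau.
$$
\end{itemize}
A diagram is \textbf{elementary} if moves transform it into a walk of length zero.
\end{definition}

Move (A) takes $K\subset E\supset K'\subset E\supset K''$ to $K\subset E\supset K''$. This is the addition of shifts. For elliptic $E$, move (L) passes from a lattice $\Lambda$ to $\Lambda'=\Lambda+\mathbb{Z}\omega$, where $\omega$ is a half-period. It rests on Landen's identity
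$$
\wp_{\Lambda'}(u)=\wp_\Lambda(u)+\wp_\Lambda(u+\omega)-\wp_\Lambda(\omega),
$$
whose right-hand side is a rational function of degree two in $\wp_\Lambda(u)$. For rational $E$ the identity is $\cos 2u=2\cos^2u-1$.

To classify flexions is to describe the closed walks in $\Gamma$. The problem is therefore whether these two local moves account for all of them.

\section{Descent along subfields}\label{descent}

\subsection{Section outline and descent theorem}

A field extension is \textbf{dyadic} if it is a finite tower of quadratic extensions. For example, $L/K_i$ and $L/E_i$ are dyadic, as one sees by adjoining $x_{i+1},x_{i+2},\dots$ in turn. A \textbf{square} consists of the four fields $F^{\langle\sigma,\tau\rangle}\subset F^\sigma,F^\tau\subset F$, where $\sigma\neq\tau$ are commuting involutions of $F$.

\begin{lemma}\label{dyadic}
Let $F/F'$ be dyadic.
\begin{itemize}
\item[(1)] If $F'\subset F''\subset F$, then $F/F''$ and $F''/F'$ are dyadic.
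\item[(2)] If $F\ne F'$, then $\Aut(F/F')$ is a nontrivial $2$-group.
\item[(3)] Any two towers of quadratic extensions from $F'$ to $F$ are connected by replacing, repeatedly, one side of a square by the other.
\end{itemize}
\end{lemma}

We regard a set of fields as a partially ordered set under inclusion. We identify it with its order complex, whose simplices are the finite totally ordered subsets. Recall that two order-preserving maps $f,g$ with $f\le g$ are homotopic \cite{Qui}.

\begin{theorem}[Descent]\label{desc}
Let $\cQ$ be a set of subfields of $L$ over which $L$ is dyadic, with $L\in\cQ$. Let $h:\cQ\to\mathbb{N}$ be order-preserving, and let $h_0\in\mathbb{N}$. Suppose that every $F\in\cQ$ with $h(F)>h_0$ has a finite group $G_F$ of automorphisms such that:
\begin{itemize}
\item[(a)] if $F'\in\cQ$ and $F'\subsetneq F$, then $h(F')<h(F)$ and $\Aut(F/F')\subset G_F$;
\item[(b)] $F^U\in\cQ$ for every $2$-subgroup $U\subset G_F$;
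\item[(c)] $G_F$ is not exceptional.
\end{itemize}
Then every loop in $\{F\in\cQ:h(F)\le h_0\}$ is contractible within that set.
\end{theorem}

\subsection{The fields below a given field}

For a finite group $G$, let $\mathcal{S}(G)$ be the set of its nontrivial $2$-subgroups, ordered by inclusion. The next lemma is due to Quillen \cite{Qui}.

\begin{lemma}\label{quillen}
If $G$ is not exceptional, every component of $\mathcal{S}(G)$ is contractible.
\end{lemma}

\begin{proof}
If $N$ is a nontrivial normal $2$-subgroup, the inclusions $U\subset UN\supset N$ contract $\mathcal{S}(G)$. Otherwise $G$ contains no four-group. A nontrivial $2$-subgroup $U$ has a central involution, and this must then be its only involution. Sending $U$ to its subgroup of order two deforms $\mathcal{S}(G)$ onto a discrete set.
\end{proof}

\begin{proof}(Theorem \ref{desc})
Fix $F$ with $h(F)>h_0$, and let $\cQ_{<F}$ be the set of members of $\cQ$ strictly contained in $F$. By Lemma \ref{dyadic}, (a) and (b), we have order-reversing maps
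$$
\cQ_{<F}\to\mathcal{S}(G_F),\ \ F'\mapsto\Aut(F/F'),\qquad
\mathcal{S}(G_F)\to\cQ_{<F},\ \ U\mapsto F^U.
$$
Since $\Aut(F/F^U)=U$ and $F'\subset F^{\Aut(F/F')}$, they are homotopy inverse. By (c) and Lemma \ref{quillen}, every component of $\cQ_{<F}$ is contractible.

Put $\cQ_j=\{F:h(F)\le j\}$, and let $j>h_0$. By (a), the fields with $h(F)=j$ are pairwise incomparable. Hence $\cQ_j$ is obtained from $\cQ_{j-1}$ by attaching, for each such $F$, a cone over $\cQ_{<F}$. Up to homotopy, this amounts to adding one point and joining it by an edge to each component of $\cQ_{<F}$. So a loop in $\cQ_{j-1}$ that is contractible in $\cQ_j$ is already contractible in $\cQ_{j-1}$.

Finally, $\cQ_{h(L)}=\cQ$ is contractible, because it has the largest element $L$. Descending induction on $j$ completes the proof.
\end{proof}

\section{General type}\label{general}

\subsection{Section outline and classification theorem}

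The following theorem is the dichotomy in Theorem \ref{main}. It holds for all chains, whether or not they come from a polyhedron.

\begin{theorem}\label{main-g}
Let $C$ be a flexion over $\kk$. Suppose that $\Aut(F)$ is not exceptional for any subfield $F\subset L$ of genus at least $2$ with $L/F$ dyadic. Then the diagram of $C$ is elementary, and the moves can be carried out with subfields of $L$.
\end{theorem}

We first contract the diagram through squares of genus at most $1$. We then convert these squares into moves.

\subsection{From descent to moves}

\begin{proof}(Theorem \ref{main-g})
\emph{Step 1: descent.} Let $\cQ$ consist of all subfields over which $L$ is dyadic. Let $h$ be the genus, $h_0=1$ and $G_F=\Aut(F)$. In genus at least $2$, the group $\Aut(F)$ is finite, and proper subfields have smaller genus by the Riemann--Hurwitz formula. This gives (a). Condition (b) holds because $F/F^U$ is dyadic, and (c) is the hypothesis. By Theorem \ref{desc}, the diagram is contractible in the set $\cQ_1$ of members of genus at most $1$.

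\emph{Step 2: squares.} Let $\Sigma$ be the complex whose nodes are the members of $\cQ_1$, whose edges are all quadratic extensions between them, and whose faces are the squares. Refine each inclusion in $\cQ_1$ to a tower of quadratic extensions. All fields of the tower lie in $\cQ_1$, so it is a path in $\Sigma$. By Lemma \ref{dyadic}(3), the homotopy class of this path depends only on its ends. In particular, the boundary of each triangle $F''\subset F'\subset F$ becomes contractible in $\Sigma$. Hence the diagram is contractible in $\Sigma$.

\emph{Step 3: moves.} The only edges of $\Sigma$ that are not in $\Gamma$ are the isogenies $E\supset E^t$, where $E$ is elliptic and $t$ is a translation. For each of them, choose a reflection $\sigma$ of $E$ and replace the edge by the detour
\begin{equation}\label{detour}
E\supset E^\sigma\supset E^{\langle\sigma,t\rangle}\subset E^t.
\end{equation}
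The detours for two reflections $\sigma,\tau$ together form exactly the hexagon of move (L). So, up to moves, the choice of $\sigma$ does not matter.

This replacement leaves our diagram unchanged and takes backtracks to backtracks. It remains to show that it takes the boundary of every square to an elementary diagram. Let $E$ be the largest field of the square. There are three cases, according to its two involutions.
\begin{itemize}
\item Both involutions $\sigma,\tau$ have rational fixed fields. Apply (L) with $t=\sigma\tau$, which is a translation if $E$ is elliptic. Since $E^{\langle\sigma,t\rangle}=E^{\langle\tau,t\rangle}$, one use of (A) then gives the other side of the square.
\item They are a reflection $\sigma$ and a translation $t$. One edge of the square is $E\supset E^t$, and the other three form its detour (\ref{detour}).
\item They are two translations $t,t'$. Use one reflection $\sigma$ of $E$, and the reflections it induces, for all four detours. After deleting backtracks we are left with the square
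$$
E^{\langle\sigma,t,t'\rangle}\subset E^{\langle\sigma,t\rangle},\,E^{\langle\sigma,t'\rangle}\subset E^\sigma,
$$
which belongs to the first case.\qedhere
\end{itemize}
\end{proof}

\subsection{The shift invariant}

In this subsection we extend scalars to $\cc$, which keeps elementary diagrams elementary. An \textbf{isogeny class} is an equivalence class of elliptic fields under the relation generated by $E\sim E^t$, for translations $t$ of order two.

Adjoining the steps of such an equivalence one at a time shows the following. The compositum of finitely many members of a class lies in the class, and it is unramified of $2$-power degree over each of them. In particular it has genus $1$.

Let $J(E)$ be the group of translations of $E$, modulo the elements of $2$-power order. An isogeny of $2$-power degree induces an isomorphism of these groups. Through composita, all $J(E)$ with $E$ in a class $\cE$ are thus identified with a single group $J(\cE)$. For a diagram, let $s(\cE)\in J(\cE)$ be the sum of the shifts $\tau\sigma$ over all its passages $E^\sigma\subset E\supset E^\tau$ with $E\in\cE$.

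\begin{proposition}\label{shift}
For an elementary diagram, $s(\cE)=0$ for every isogeny class $\cE$.
\end{proposition}

\begin{proof}
Move (A) deletes a zero shift, replaces two shifts on the same field by their sum, or involves only rational fields. Move (L) replaces a shift by its image under an isogeny, or involves only rational fields. So neither move changes $s(\cE)$.
\end{proof}

\begin{corollary}
Outside case \textbf{(X)}, every elliptic vertex either has a shift of $2$-power order or shares its isogeny class with another vertex.
\end{corollary}

This extends to all $n$ the alternative between orthodiagonal vertices, whose shift has order two, and equimodular vertices in \cite{Izm}.

\section{Developable type}\label{dev}

\subsection{Section outline and folding modes}

Now suppose that the faces are planar and that $\lambda_i+\gamma_i+\delta_i+\mu_i=2\pi$ for all $i$. The polyhedron is then a crease pattern, with its flat state at $x_1=\dots=x_n=\infty$. We assume that no two creases at a vertex are collinear. This is the non-singularity condition of \cite{LOM}.

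We first describe the modes of a vertex. We then apply the descent theorem again, with the number of poles in place of the genus.

\begin{lemma}\label{coeff}
Such a vertex has $a=0$ and
$$
b=\frac{\sin(\lambda+\gamma)}{2\sin\gamma},\qquad
c=\frac{\sin(\lambda+\delta)}{2\sin\delta},\qquad
e=\frac{\sin\lambda\sin(\gamma+\delta)}{2\sin\gamma\sin\delta}.
$$
These numbers satisfy $bc\ne0$, $4bc<1$ and $|b+c-e|<1$. Every real triple with these three properties occurs.
\end{lemma}

For real $P$ and real nonzero $m,m'$, let $[P;m,m']$ be the germ $x\mapsto y$ at infinity given by
\begin{equation}\label{germ}
x=w+\frac{P}{4w},\qquad y=mw+\frac{m'P}{4w},\qquad w\to\infty.
\end{equation}
This is the function in the introduction. It satisfies $(y-mx)(y-m'x)=-(m-m')^2P/4$. Hence the two \textbf{modes} of a vertex are $[P;m,m']$ and $[P;m',m]$, where
\begin{equation}\label{modes}
cz^2+z+b=c(z-m)(z-m'),\qquad P=\frac{4ce}{1-4bc}.
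\end{equation}
A rigid folding from the flat state follows one mode at each vertex for small times. So the polyhedron folds if and only if, for some choice of modes $\phi_i$, the word \textbf{closes}:
$$
\phi_n\circ\dots\circ\phi_1=\mathrm{id}.
$$

Rule (R1) follows from (\ref{germ}) by taking $mw$ as the next parameter. The germ $[P;m,-m]$ is given by $y^2=m^2(x^2-P)$, and this gives (R2). We call these germs \textbf{affine}. They include the scaling $x\mapsto mx$, which may be written as $[0;m,m']$ for any $m'$, or as $[P;m,m]$ for any $P$. All these spellings are allowed in the rules. The remaining germs, with $P\neq0$ and $m'\ne\pm m$, are \textbf{proper}.

\subsection{The tree of fields}

Take $\kk=\cc$ and put $X=x^2$, $Y=y^2$, $W=w^2$. An affine germ has $\cc(X)=\cc(Y)$. For a proper germ,
\begin{equation}\label{squared}
X=W+\frac P2+\frac{P^2}{16W},\qquad
Y=m^2W+\frac{mm'P}{2}+\frac{m'^2P^2}{16W}.
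\end{equation}
Thus $\cc(X)$ and $\cc(Y)$ are different subfields of index two in $\cc(W)=\cc(X,Y)$. The branch values are $\{0,P\}$ on the $X$-line and $\{0,mm'P\}$ on the $Y$-line.

A closing word of affine and proper germs therefore gives a closed walk through the fields $\cc(X_i)$, with one passage through a field $\cc(W_i)$ for each proper germ.

\begin{proposition}\label{tree}
This walk lies in a tree. Consequently, if the word contains a proper germ, then it contains two proper germs that have only affine germs between them and have the same field $\cc(W)$.
\end{proposition}

\begin{proof}
In this proof let $L=\cc(X_1,\dots,X_n)$, with smooth projective curve $C$. By (\ref{squared}), all $X_i$ have the same poles on $C$. At each pole, $X_{i+1}/X_i$ tends to $m_i^2$ or $m_i'^2$, so all ratios $X_i/X_j$ are positive there.

The field $L$ is obtained from $\cc(X_1)$ by successively adjoining $\sqrt{X_i(X_i-P_i)}$ for the proper germs. These steps are unramified at the poles. So the poles are simple, and their number is a power of $2$.

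A \emph{marking} of a curve is a finite set of points, with a real ray in the tangent line at each of them. Mark $C$ by the poles and the rays $d(1/X_i)>0$. These rays do not depend on $i$.

Let $\cQ$ be the set of subfields $F$ such that $L/F$ is dyadic and the marking of $C$ is pulled back from the curve of $F$. The second condition means that this curve has a marking whose full preimage is the set of poles, and that the covering is unramified at the poles and takes rays to rays. Let $h(F)$ be the number of marked points. Then $h(F)\,[L:F]=h(L)$, so $h$ is strictly increasing and its values are powers of $2$. The fields $\cc(X_i)$ and $\cc(W_i)$ lie in $\cQ$, with $h=1$ and $h=2$ respectively.

Suppose $h(F)>2$, and let $G_F$ be the group of automorphisms that preserve the marking. It is finite, because it preserves a set of at least three points. It contains $\Aut(F/F')$ for every $F'\subset F$ in $\cQ$.

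An automorphism of finite order that fixes a point and a ray at that point has derivative $1$ there, so it is the identity. Hence $G_F$ acts freely on the marked points. This has two consequences. First, the marking descends to every quotient by a subgroup of $G_F$. Second, $|G_F|$ divides $h(F)$, so $G_F$ is a $2$-group and is not exceptional.

Theorem \ref{desc} now applies with $h_0=2$. The set $\{h\le2\}$ is a graph in which every loop is contractible, so its components are trees.

A closed walk of positive length in a tree has a backtrack. It cannot turn at a field $\cc(W_i)$, since $\cc(X_i)\neq\cc(X_{i+1})$. It therefore has the form $\cc(W_i)\supset\cc(X_{i+1})=\cc(X_j)\subset\cc(W_j)$, with $\cc(W_i)=\cc(W_j)$ and $i\neq j$.
\end{proof}

\begin{proof}(Theorem \ref{main-dev})
The rules are identities, so a word that reduces to the identity closes. Conversely, it suffices to show that one of the rules applies to every closing cyclic word of length at least two.

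If two adjacent germs are affine, apply (R2). Otherwise the word contains a proper germ. Proposition \ref{tree} gives proper germs $\phi=[P;m,m']$ and $\psi=[P';l,l']$ with the same field $\cc(W)$, where $\psi$ follows $\phi$ after at most one affine germ. The branch values of this field are $\{0,mm'P\}$ in the squared output variable of $\phi$, and $\{0,P'\}$ in the squared input variable of $\psi$.

If $\phi$ and $\psi$ are adjacent, then $P'=mm'P$ and (R1) applies. Otherwise let $[P_*;r,-r]$ be the germ between them. It acts by $X\mapsto r^2(X-P_*)$ and must send one of $0$ and $mm'P$ to $0$. So either it is a scaling, or $P_*=mm'P$. In both cases (R1) applies to $\phi$ and this germ.
\end{proof}

Both rules preserve the closing property, so they may be applied in any order. For given modes, flexibility is decided after at most $n-1$ applications.

A vertex is flat-foldable exactly when $e=0$, and its modes are then scalings. All other vertices have proper modes, since $m\ne m'$ and $m+m'=-1/c\neq0$. Proposition \ref{tree} thus has the following consequence.

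\begin{corollary}
If the polyhedron folds and not all its vertices are flat-foldable, then there are two vertices $i,j$ that are not flat-foldable, have only flat-foldable vertices between them, and satisfy $P_j=r^2m_im_i'P_i$. Here $r$ is the product of the scaling factors in between.
\end{corollary}

This is a form, for all $n$, of Stachel's conjecture that a flexible mesh contains a reducible coupling \cite{Sta,EI,LOM}.

\section{Back to the mesh}\label{back}

\subsection{Elementary families}

\begin{example}
The classical families have short derivations. An isogonal belt has only linear vertices, so its diagram has length zero. In an equimodular belt all $E_i$ coincide, and (A) is enough.

For an orthodiagonal vertex, $\sigma$ and $\tau$ commute. The moves replace it by $K_i\supset B_i\subset K_{i+1}$, where $B_i=E_i^{\langle\sigma,\tau\rangle}$. In the orthodiagonal involutive type \cite{Izm,Aik} all $B_i$ coincide, and (A) deletes what is left.
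\end{example}

\begin{example}
Let $\Lambda_0\subset\dots\subset\Lambda_r$ be lattices, each of index two in the next, with $r\geq1$ and Weierstrass functions $\wp_0,\dots,\wp_r$. The cyclic sequence
$$
\wp_0(u),\ \dots,\ \wp_r(u),\ \wp_r(u+s),\ \dots,\ \wp_0(u+s)
$$
is a flexion of a chain with $n=2r+2$. Its diagram is reduced by $r$ Landen moves followed by additions. For generic $s$ it has no backtrack, so (A) alone does not reduce it.
\end{example}

\subsection{Crease patterns}

Consider a crease pattern on a disc in which every interior vertex has degree four, sector angles less than $\pi$, and no collinear creases. Assume that the interior vertices span a connected graph. A face is \emph{inner} if all its vertices are interior.

\begin{corollary}\label{pattern}
Such a pattern folds rigidly from its flat state if and only if a mode can be chosen at each interior vertex so that the word of every inner face reduces to the identity by (R1) and (R2).
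\end{corollary}

\begin{proof}
On a disc, fold angles define a rigid folding exactly when every interior vertex closes \cite{BH}. Two adjacent fold angles at a vertex determine the other two, so a mode can be used in all four faces at that vertex. In a given mode, any one of the four angles determines the others near the flat state.

Starting from one crease, we can therefore transport a small fold angle through the graph of interior vertices. The result is consistent exactly when it is consistent around each bounded face of this graph. These are the inner faces, and Theorem \ref{main-dev} applies to each of them.
\end{proof}

\begin{example}
We construct rigidly foldable $2r$-gons for all $r\ge3$, with no flat-foldable vertex. Choose nonzero $P_1,\dots,P_r$ with sum zero. Let the $j$-th pair of consecutive vertices have the modes
$$
[P_j;p,q]\quad\text{and}\quad[pqP_j;1/p,-1/q].
$$
By (R1) this pair composes to $[P_j;1,-1]$, and by (R2) the word closes.

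By (\ref{modes}), a vertex with mode $[P;m,m']$ has
$$
\cos\lambda=b+c-e=-\frac{mm'+1}{m+m'}-e,
$$
and $e\to0$ as $P\to0$. For large $q$ and sufficiently small $P_j$, all $\cos\lambda_i$ are therefore close to $-p$. By continuity, some $p$ near $\cos(\pi/r)$ gives $\sum\lambda_i=(2r-2)\pi$. Lemma \ref{coeff} supplies the sector angles, and a convex polygon with the angles $\lambda_i$ serves as the base.
\end{example}

\subsection{A polyhedron that is not elementary}

Consider the real symmetric polynomials
$$
f(x,y)=xy(x+y)-2(x^2+xy+y^2-1),\qquad
g(x,y)=x^2+xy+y^2-x^2y^2-2(x+y).
$$

\begin{proposition}\label{exc}
The chain $f(x_1,x_2),\ g(x_2,x_3),\ f(x_3,x_4),\ g(x_4,x_1)$ has a real flexion whose diagram is not elementary.
\end{proposition}

\begin{proof}
On the curve $\cos3\theta=2\cos3\eta$, put $p_j=\cos(\theta+2\pi j/3)$ and $q_j=\cos(\eta+2\pi j/3)$, and let
$$
x_1=p_0/q_0,\qquad x_2=p_1/q_0,\qquad x_3=p_1/q_1,\qquad x_4=p_0/q_1.
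$$
Each of these ratios $x=p/q$ satisfies $4p^3-3p=2(4q^3-3q)$. Hence
$$
\frac{3}{4q^2}=R(x):=\frac{x^3-2}{x-2},\qquad
\frac3{4p^2}=S(x):=\frac{x^3-2}{x^2(x-2)}.
$$
So no $x_i$ is constant, and
$$
R(x_1)=R(x_2),\quad S(x_2)=S(x_3),\quad R(x_3)=R(x_4),\quad S(x_4)=S(x_1).
$$
Up to constant factors, $f$ and $g$ are the numerators of $R(x)-R(y)$ and $S(x)-S(y)$ divided by $x-y$. Since $x_i\neq x_{i+1}$, we have a real flexion.

The discriminants of $f$ and $g$ with respect to $y$ are
$$
(x-2)(x^3+6x^2-8)\qquad\text{and}\qquad(x-2)(4x^3-3x-2).
$$
Each has four distinct roots, and the two sets of roots differ. So all $E_i$ are elliptic, while $E_1E_2$ and $E_1E_4$ are ramified over $E_1$ and have genus greater than $1$. The same holds for $E_1E_3=L$. Therefore $E_1$ is the only field of the diagram in its isogeny class $\cE$.

The field $E_1$ is the Galois closure of the cubic map $R$, with group $S_3$, and its involutions $\sigma,\tau$ are two different transpositions. The shift thus has order $3$, and $s(\cE)\neq0$. Proposition \ref{shift} completes the proof.
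\end{proof}

The symmetry behind this example is the group $S_3\times S_3$, generated by the sign changes of $\theta,\eta$ and their translations by $2\pi/3$. It is an exceptional group.

\begin{proposition}\label{realize}
The diagram of Proposition \ref{exc} is the diagram of a real motion of a Kokotsakis polyhedron in $\rr^3$ with $n=12$ and skew faces.
\end{proposition}

Theorem \ref{main-g} and Propositions \ref{exc} and \ref{realize} together prove Theorem \ref{main}.

\section{Conclusion and future work}

We have shown that two identities, addition and Landen's transformation, explain the flexibility of Kokotsakis polyhedra with any base and any vertices, unless the configuration curve covers an exceptional curve. For developable vertices without collinear creases, the classification is complete and explicit. Since Theorem \ref{main-g} uses only the bidegree of the equations, it also applies to closed chains of planar four-bar linkages.

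Three questions remain. The motions in case \textbf{(X)} are not classified, and we do not know whether the non-elementary ones can be generated from finitely many types. Crease patterns with collinear creases are covered by Theorem \ref{main} but not by Theorem \ref{main-dev}. Finally, for a fixed $n$ we have not listed the elementary diagrams that can be realized with real angles and without self-intersections.

\appendix
\section{Technical proofs}\label{techpf}

\begin{proof}(Lemma \ref{dyadic})
(1) Adjoining the generators of a tower to $F''$ one at a time shows that $F/F''$ is dyadic. In the same way, the Galois closure of $F/F'$ is dyadic over $F'$, so its group is a $2$-group. Every subgroup of a finite $2$-group is reached from the whole group by steps of index two. Hence $F''/F'$ is dyadic.

(2) The order of $\Aut(F/F')$ divides $[F:F']$, and the last step of a tower gives an involution.

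(3) This is the usual Jordan--H\"older argument, by induction on $[F:F']$. Let $F_1,F_2$ be the first steps of the two towers. If they are equal, the induction hypothesis applies to $F/F_1$. Otherwise $F',F_1,F_2,F_1F_2$ form a square. Choose a tower from $F_1F_2$ to $F$, using (1). By induction, the two given towers can be changed into towers that pass through $F_1F_2$ and then follow the chosen one. These differ only by the square.
\end{proof}

\begin{proof}(Lemma \ref{coeff})
Substitute $\cos\mu=\cos(\lambda+\gamma+\delta)$ into the coefficients of (\ref{bricard}). This gives $a=0$ and the stated formulas. The condition $bc\ne0$ says that $\lambda+\gamma\neq\pi$ and $\lambda+\delta\ne\pi$, that is, no two creases are collinear. By (\ref{recover}), $b+c-e=\cos\lambda$. Moreover,
\begin{equation}\label{disc}
1-4bc=-\frac{\sin\lambda\,\sin(\lambda+\gamma+\delta)}{\sin\gamma\,\sin\delta}
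=\frac{\sin\lambda\,\sin\mu}{\sin\gamma\,\sin\delta},
\end{equation}
which is positive.

Conversely, given $(b,c,e)$, the equations (\ref{recover}) with $a=0$ determine $\lambda,\gamma,\delta\in(0,\pi)$, and the formulas of the lemma hold for these angles. Put $\mu=2\pi-\lambda-\gamma-\delta$, which lies in $(-\pi,2\pi)$. By (\ref{disc}), $\sin\mu>0$, so $\mu\in(0,\pi)$.
\end{proof}

\begin{proof}(Proposition \ref{realize})
\emph{Step 1: up to real M\"obius changes, $f$ and $g$ are Bricard polynomials with real angles.} Each defines a smooth curve of genus $1$ with infinitely many real points. Its discriminant $\Delta$ has two or four real roots, since it has the root $2$.

The three translations of order two induce the three M\"obius involutions of the $x$-line that permute the roots of $\Delta$ in pairs. We choose one of these involutions as follows.
\begin{itemize}
\item If two roots are real, take the involution that exchanges them.
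\item If four roots are real, take the involution that exchanges the ends of each interval on which $\Delta<0$.
\end{itemize}
In both cases it is real and has two real fixed points, and $\Delta<0$ at one of them at least. The corresponding translation commutes with the involution $(x,y)\mapsto(y,x)$, so it acts in the same way on $y$.

Move the two fixed points to $0$ and $\infty$ in both variables. The curve is now invariant under $(x,y)\mapsto(-x,-y)$. It avoids the four fixed points of this map, because a translation has no fixed point. Its equation is therefore even, and the coefficients of $x^2y^2,x^2,y^2,1$ are nonzero. The coefficient of $xy$ is also nonzero. Otherwise $\sigma$ and $\tau$ would commute, whereas the shift has order $3$ for $f$ and, by the same argument with $S$, for $g$.

So the equation has the form (\ref{bricard}) with $b=c$, and
$$
\Delta=x^2-4(ax^2+b)(bx^2+e).
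$$
Since $\Delta$ is negative at $0$ or at $\infty$, one of $a,e$ has the sign of $b$. Rescaling $x$ and $y$ replaces $(a,b,c,e)$ by $(aq,bp,b/p,e/q)$ for arbitrary $p,q>0$. Both $b(p+1/p)$ and $aq+e/q$ take all sufficiently large values of the sign of $b$. Hence we can arrange that $b+c-a-e=0$.

Now (\ref{recover}) gives $\lambda=\pi/2$ and $\gamma,\delta\in(0,\pi)$. These angles fix $(a,b,c,e)$ up to a common additive constant, which determines a real value of $\cos\mu$. At a real solution, this value is the scalar product of the directions of the two outer edges at the vertex. These directions move on two circles with different axes, so they are equal or opposite for only finitely many solutions. Hence $|\cos\mu|<1$.

\emph{Step 2: assembly.} After Step 1, the output variable of each of the four vertices is related to the input variable of the next by a real M\"obius map. By the singular value decomposition, this map is a product of twists and two scalings $x\mapsto mx$ with $m\ne0,\pm1$.

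Each such scaling is a mode of a flat-foldable vertex with any prescribed angle $\lambda$ for which $\cos\lambda\neq-m,-1/m$. To see this, take $P=0$ and
$$
m'=-\frac{1+m\cos\lambda}{m+\cos\lambda}
$$
in (\ref{modes}), and apply Lemma \ref{coeff}.

Place four right-angled corners, each made of two edges, in general position in $\rr^3$. Join consecutive corners by four more edges. The resulting closed $12$-gon is the base. Use the vertices of Step 1 at the four right angles, and the flat-foldable vertices at the other eight.

Along each edge of the base, attach a skew quadrilateral with the two required face angles. The angle between the planes of these two face angles is free, so it can be chosen to give the required twist. Finally, insert the corner triangles. All Bricard equations hold along the real flexion of Proposition \ref{exc}, so the polyhedron moves. Linear vertices and twists do not change the fields, so its diagram is the given one.
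\end{proof}

\end{document}
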